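# A short proof of the trace-class invariance principle for time-varying spectral density operators, with a corrected limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the weak invariance principle of van Delft and Dette for functionals of a sequential estimator of the time-varying spectral density operator. As printed, the result is false: for white noise, the frequency-integrated statistic tends to zero, although the stated limit has positive variance. We prove the invariance principle for the same statistic, with the same normalization and topology, under weaker moment conditions, and we identify the correct covariance. The proof reduces the problem to scalar quadratic forms and Lyapunov's theorem. The same argument gives a nondegenerate limit for frequency bands at a faster rate. This restores the self-normalized inference under stronger bandwidth conditions.

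## 1. Introduction

Consider a locally stationary time series in a separable Hilbert space $\mathcal H$. Its second-order dynamics are described by trace-class operators $\mathcal F_{u,\omega}$, indexed by rescaled time and frequency. Van Delft and Dette [1] express deviations from structural assumptions through time-frequency integrals of these operators. Their inference rests on an invariance principle in trace norm [1, Theorem 3.1], and their self-normalization result [1, Theorem 3.2] follows from it by continuous mapping.

Their proof uses operator-valued martingale approximations, a martingale invariance principle, a concentration inequality based on cotype, and holomorphic perturbation theory. We know of no other proof. The present paper does three things.

1. **A correction.** Theorem 3.1 of [1] cannot be proved as printed, because Section 3.3 gives a counterexample. At the normalization of [1], only atoms of the frequency measure contribute to the limit. A single frequency gives a Brownian motion, whereas an interval gives zero.

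2. **A short proof.** Theorem 3.1 below proves both parts of the result, with the covariance corrected. We expand the estimator in matrix entries. A bound for scalar quadratic forms makes this expansion summable uniformly in the sample size. It then suffices to treat finitely many $m$-dependent scalar series. Their estimation blocks are independent, so Lyapunov's theorem applies. The geometry of the trace class plays no role, and $p>4$ moments replace $p\ge6$.

3. **The rate for frequency bands.** Theorem 3.2 gives the limit for bands at the square root of the number of observations used. It needs stronger bandwidth conditions. Section 4 shows that some strengthening is unavoidable.

The ingredients have clear precedents. The scalar inequality is Lemma E.1 of Liu, Yang and Zhou [2], and its coupling argument goes back to Liu and Wu [3]. We include the proof. Local freezing, $m$-dependent approximation, independence of the blocks and discretization in frequency all occur in [1]. The covariance calculation is Bartlett's classical one; see [4].

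The root-$n$ rate for spectral means is well known [5, 6], and Shao [7] treats their self-normalization. Limit theorems in trace norm for covariance operators appear in [8, 9]. Heinrichs and Rodríguez [10] prove an invariance principle for locally stationary partial sums in Banach spaces. It requires an entropy condition and does not treat quadratic forms with a growing number of lags.

Proofs are given in the appendices. Statements and numbering of [1] refer to its arXiv version.

**Notation.** Let $I=[0,1]$, let $S_1$ be the trace class on $\mathcal H$, and put $(f\otimes g)v=\langle v,g\rangle f$. Throughout, $p>4$ and $q=p/2>2$. We write $\|Y\|_p=(\mathbb E\|Y\|^p)^{1/p}$ and, for a process on $I$,
$$|||Z|||_q=\Big\|\sup_{\eta\in I}\|Z(\eta)\|\Big\|_q .$$
For a separable Banach space $V$, let $\mathbb D_V$ be the space of càdlàg functions $I\to V$ with jumps only at rational points, with the supremum norm. It is separable and contains $C(I,V)$ as a closed subspace. We use it because the estimator of [1] has small jumps. The symbol $\Rightarrow$ denotes weak convergence in $\mathbb D_V$. Constants $C$ do not depend on $T$, on the block or on the frequency.

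## 2. Locally stationary processes

Let $(\epsilon_t)$ be i.i.d. and let $X_t^{(u)}=G(u,\epsilon_t,\epsilon_{t-1},\dots)$, $u\in[0,1]$, have finite $p$th moments. As is implicit in [1], these variables are centred and real, that is, fixed by the conjugation of $\mathcal H$. Realness is used only to write the last term of (3.6) compactly. The observations $X_{1,T},\dots,X_{T,T}$ satisfy
$$\|X_{t,T}-X_t^{(t/T)}\|_p\le C/T,\qquad \|X_t^{(u)}-X_t^{(v)}\|_p\le C|u-v|. \tag{2.1}$$
Put
$$\mathcal C_r^{(u)}=\mathbb E(X_r^{(u)}\otimes X_0^{(u)}),\qquad \mathcal F_{u,\omega}=\frac1{2\pi}\sum_{r\in\mathbb Z}\mathcal C_r^{(u)}e^{-\mathrm i\omega r}.$$

Write $Y_{\{j\}}$ for $Y$ with $\epsilon_j$ replaced by an independent copy. For a centred complex sequence in which $\xi_t$ is a function of $(\epsilon_t,\epsilon_{t-1},\dots)$, Wu's dependence measure [11] and the associated norm are
$$\delta_\xi(k)=\sup_t\|\xi_t-\xi_{t,\{t-k\}}\|_p,\qquad \|\xi\|_*=\sum_{k\ge0}\delta_\xi(k).$$
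We set $\delta_\xi(k)=0$ for $k<0$. If $\xi$ also depends on $u$, the supremum includes $u$. The coefficients $\nu(k)$ of [1] satisfy $\nu\le\delta\le2\nu$.

## 3. Methodology

### 3.1. Technical assumptions

Fix a finite Borel measure $\mu$ on $[0,\pi]$, a separable Banach space $V$, and $\iota\ge2$. The setting of [1] is $V=S_1$ with Lebesgue measure on $[a,b]$. Joint convergence of several functionals is the case $V=S_1^d$.

**Assumption 3.1.** Condition (2.1) holds. For some orthonormal basis $(e_\ell)$, the coordinates $\xi_{\ell,t}^{(u)}=\langle X_t^{(u)},e_\ell\rangle$ satisfy
$$\sum_\ell\sum_{k\ge0}(1+k)^\iota\delta_{\xi_\ell}(k)<\infty .$$
For $\mu$-almost every $\omega$, the map $u\mapsto\mathcal F_{u,\omega}$ is twice differentiable, with $\|\partial_u^2\mathcal F_{u,\omega}\|_{S_1}\le C$.

**Assumption 3.2.** The window $w$ is real, even, bounded, piecewise continuous and supported in $[-1,1]$, and $|w(y)-1|\le C|y|^\iota$.

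**Assumption 3.3.** The block length is $N=T^\alpha$, and $b_f\asymp N^{-\kappa}$ with $1/(2\iota+1)<\kappa<1$. The number of blocks satisfies $M=o(Nb_f)$ and $Nb_f=o(M^3)$. Moreover:

- if $\kappa\le1/(\iota+1)$, then $\alpha<2/((2\iota+1)\kappa+2)$ and $M=o(N^{(2\iota+1)\kappa-1})$;
- if $\kappa\ge1/(\iota+1)$, then $\alpha<2/(4-\kappa)$.

**Assumption 3.4.** The bounded linear maps $\Upsilon_{u,\omega}:S_1\to V$ are twice differentiable in $u$. Each map $\omega\mapsto\Upsilon_{u,\omega}A$ is measurable, and
$$\int\sup_u\big(\|\Upsilon_{u,\omega}\|+\|\partial_u^2\Upsilon_{u,\omega}\|\big)\,\mu(d\omega)<\infty .$$

These conditions follow from Assumptions 3.1–3.6 of [1]. We read the bound on $\partial_u^2\mathcal F$ as uniform in $\omega$, which is how it is used there.

### 3.2. Estimation

Let $u_i=(i-\frac12)/M$ and $t_i=\lfloor u_iT\rfloor-\lfloor N/2\rfloor$ for $1\le i\le M$. For $k=0,\dots,N$, define
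$$S_{i,\omega}(k/N)=\frac1{2\pi N}\sum_{s,t=1}^k w(b_f(s-t))e^{-\mathrm i\omega(s-t)}\,X_{t_i+s,T}\otimes X_{t_i+t,T}, \tag{3.1}$$
and interpolate linearly. The sequential estimator of [1] is given by
$$\eta\hat{\mathcal F}_{u_i,\omega}(\eta)=\tau(\eta)S_{i,\omega}(\eta),\qquad \tau(\eta)=\frac{\eta N}{\lfloor\eta N\rfloor},$$
with $\tau(\eta)=0$ for $\eta<1/N$. Note that $0\le\tau\le2$ and $\eta|\tau(\eta)-1|\le2/N$.

Let $x\ge1$ and let $\phi$ be holomorphic. If $\dim\mathcal H=\infty$, let $\phi(0)=0$, so that $\phi$ preserves $S_1$. The statistic and its target are
$$\hat\theta_T(\eta)=\frac{\eta^{x-1}}M\sum_{i=1}^M\int\Upsilon_{u_i,\omega}\,\phi\big(\eta\hat{\mathcal F}_{u_i,\omega}(\eta)\big)\,\mu(d\omega),$$
$$\theta(\eta)=\eta^{x-1}\int_0^1\!\!\int\Upsilon_{u,\omega}\,\phi(\eta\mathcal F_{u,\omega})\,\mu(d\omega)\,du .$$

Put $B=\lfloor1/b_f\rfloor$, $K=Nb_f$, $\kappa_f=\int w^2$, $\rho_T^2=K/\kappa_f$, and
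$$\lambda_T=b_f^\iota+\frac1N+\frac{N}{Tb_f^{1/2}}+\frac1{M^2}.$$
Both cases of Assumption 3.3 give $MNb_f^{2\iota+1}\to0$ and $MN^3=o(T^2)$. Together with $M=o(K)$ and $K=o(M^3)$, this yields
$$\rho_TM^{1/2}(\lambda_T+K^{-1})\to0,\qquad MN=o(T). \tag{3.2}$$
In particular, the blocks $\{t_i+1,\dots,t_i+N\}$ are eventually disjoint, and the gaps between them tend to infinity.

**Remark 3.1.** The midpoints $u_i$ are the grid used in the proof in [1, Appendix B]. The main text of [1] places the extreme points at $N/(2T)$ and $1-N/(2T)$, which gives the same grid only if $MN=T$. Under (3.2), that grid integrates $u^2$ with an error of order $1/M$, and $\rho_TM^{1/2}/M\to\infty$. The midpoint reading is therefore necessary.

### 3.3. Integrating the spectrum of white noise

Let $X_{t,T}=X_t^{(u)}=\epsilon_t$ be scalar standard normal variables. Take $\Upsilon=1$, $\phi(z)=z$, and Lebesgue measure on $[0,\pi]$. For any admissible window and bandwidths, all hypotheses of [1, Theorem 3.1(a)] hold. Since $\int_0^\pi\cos(r\omega)\,d\omega=0$ for integers $r\ne0$,
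$$\hat\theta_T(1)-\theta(1)=\frac1{2MN}\sum_{i=1}^M\sum_{s=1}^N(\epsilon_{t_i+s}^2-1). \tag{3.3}$$
Thus $\rho_TM^{1/2}(\hat\theta_T(1)-\theta(1))$ is centred with variance $b_f/(2\kappa_f)\to0$. The limit stated in [1] has variance $8\pi^2\int_0^\pi(2\pi)^{-2}d\omega=2\pi$.

The discrepancy arises in the proof of [1, Theorem B.4]. There, a double integral over frequencies is replaced by a single integral along the diagonal, which has planar measure zero.

### 3.4. Weak convergence

Let $\phi'_F$ be the Fréchet derivative of $\phi$ at the operator $F$, and put
$$\Lambda_{u,\omega}=\Upsilon_{u,\omega}\circ\phi'_{\mathcal F_{u,\omega}} .$$

**Theorem 3.1.** *Let Assumptions 3.1–3.4 hold, together with one of the following.*

*(a) $\phi(z)=z$, in which case we set $h=1$.*

*(b) $\phi'(cz)=h(c)\phi'(z)$ for $c\in[0,1]$, where $h$ is continuous and $h(1)=1$, and*
$$\max_i\sup_{\omega,\eta}\|\eta\hat{\mathcal F}_{u_i,\omega}(\eta)\|_{S_1}=O_P(1). \tag{3.4}$$

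*Then*
$$\big\{\rho_TM^{1/2}(\hat\theta_T(\eta)-\theta(\eta))\big\}_{\eta\in I}\Rightarrow\big\{\eta^{x-1}h(\eta)\mathbb W(\eta)\big\}_{\eta\in I}, \tag{3.5}$$
*where $\mathbb W$ is a centred Brownian motion in $V$ whose law is determined as follows. For a continuous real-linear $L:V\to\mathbb R$, let $A_{u,\omega}$ be the bounded self-adjoint operator with $L(\Lambda_{u,\omega}Y)=\operatorname{Tr}(A_{u,\omega}Y)$ for all self-adjoint $Y\in S_1$. Then*
$$\operatorname{Var}L(\mathbb W(1))=\sum_\omega\mu(\{\omega\})^2\int_0^1\operatorname{Tr}\Big[A_{u,\omega}\mathcal F_{u,\omega}\big(A_{u,\omega}+1_{\{0,\pi\}}(\omega)\bar A_{u,\omega}\big)\mathcal F_{u,\omega}\Big]du. \tag{3.6}$$

Part (b) of the theorem in [1] assumes that $p$ is large enough for $\eta(\hat{\mathcal F}-\mathcal F)$ to be uniformly $o_P(1)$, which implies (3.4). Every explicit choice of $p$ in [1, Theorem C.3] satisfies $p/2>1/(\alpha(1-\kappa))$, and hence $T=o(K^{p/2})$. The next result covers all these choices without the concentration inequality of [1].

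**Proposition 3.1.** *Under Assumptions 3.1–3.3, condition (3.4) holds if $MN=o(K^{p/2})$.*

For an interval of frequencies, the limit in (3.5) is zero. The identity (3.3) suggests the proper scale.

**Theorem 3.2.** *In Theorem 3.1, let $\mu$ be Lebesgue measure on $[a,b]$ with $a<b$. Suppose that $(MN)^{1/2}\lambda_T\to0$ and, in case (b), that $(MN)^{1/2}/K\to0$. Suppose also that one of the following holds.*

*(i) $\dim V<\infty$ and $\int_a^b\sup_u\|\Upsilon_{u,\omega}\|^2d\omega<\infty$.*

*(ii) The map $\omega\mapsto\Lambda_{\cdot,\omega}$ is continuously differentiable from $[a,b]$ into $C^1([0,1],\mathfrak L(S_1,V))$.*

*Then (3.5) holds with $(MN)^{1/2}$ in place of $\rho_TM^{1/2}$, and with a centred Brownian motion $\widetilde{\mathbb W}$ in $V$ in place of $\mathbb W$.*

In Section 3.3, $\operatorname{Var}\widetilde{\mathbb W}(1)=1/2$. The bandwidth conditions can be met with $T=N^2$ and $M\asymp N^{2/5}$. Take $\iota=2$, $\kappa=2/5$ in case (a), and $\iota=3$, $\kappa=1/4$ in case (b).

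## 4. Statistical consequences

A self-normalized statistic does not involve the rate, so either theorem can justify it.

Let $\Psi:\mathbb D_V\to\mathbb D_{\mathbb R^d}$ be Fréchet differentiable at $\theta$. Let $f,g$ be continuous diagonal matrix functions, and suppose that $\Psi(\theta)(\eta)=f(\eta)\Psi(\theta)(1)$. For a finite measure $\nu$ on $I$, put
$$\mathbf V(y)=\int_I\big(y(\eta)-f(\eta)y(1)\big)\big(y(\eta)-f(\eta)y(1)\big)^\top\nu(d\eta).$$

**Corollary 4.1.** *Assume the conditions of Theorem 3.1 or 3.2. Suppose that $\Psi'_\theta$ maps the corresponding limit to a process distributed as $\sigma g\mathbb B$. Here $\mathbb B$ is a standard Brownian motion in $\mathbb R^d$, and $\sigma$ is an invertible matrix commuting with every $f(\eta)$. If $\mathbf V(g\mathbb B)$ is almost surely invertible, then $\hat{\mathcal D}=\Psi(\hat\theta_T)-\Psi(\theta)$ satisfies*
$$\hat{\mathcal D}(1)^\top\mathbf V(\Psi(\hat\theta_T))^{-1}\hat{\mathcal D}(1)\xrightarrow{\mathcal D}\mathbb B(1)^\top g(1)\mathbf V(g\mathbb B)^{-1}g(1)\mathbb B(1).$$

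For bands, Assumption 3.3 alone does not give this conclusion. In Section 3.3, take $\Upsilon_{u,\omega}=u^2$ and $x=1$. Since $M^{-1}\sum_i u_i^2=\frac13-\frac1{12M^2}$, Kolmogorov's maximal inequality gives, uniformly in $\eta$,
$$\hat\theta_T(\eta)-\theta(\eta)=-\frac{\eta}{24M^2}+O_P\big((MN)^{-1/2}\big).$$
With $f(\eta)=\eta$, the first term cancels in $\mathbf V$ but remains in the numerator. Assumption 3.3 allows $\kappa=\alpha=1/2$ and $M\asymp N^{1/4}$. Then $M^{-2}\gg(MN)^{-1/2}$, and the self-normalized statistic diverges.

The particular deviation measures in [1, Section 3.5] involve further expansions. We do not re-examine those at the new rate.

## Appendix A. Preliminaries and inequalities

Let $P_jY=\mathbb E[Y\mid\epsilon_s,s\le j]-\mathbb E[Y\mid\epsilon_s,s<j]$. Since $P_jY=\mathbb E[Y-Y_{\{j\}}\mid\epsilon_s,s\le j]$, we have $\|P_jY\|_r\le\|Y-Y_{\{j\}}\|_r$. We use the Burkholder–Doob inequality: for scalar martingale differences $d_j$ and $r\ge2$,
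$$\Big\|\sup_n\Big|\sum_{j\le n}d_j\Big|\Big\|_r\le C_r\Big(\sum_j\|d_j\|_r^2\Big)^{1/2}.$$

**Lemma A.1** ([2, 3]). *Let $\xi,\zeta$ be sequences as in Section 2, not necessarily stationary. For finitely supported coefficients and $Q=\sum_{s,t}c_{s,t}\xi_s\zeta_t$,*
$$\Big\|\max_n\Big|\sum_{t\le n}c_t\xi_t\Big|\Big\|_p\le C\|\xi\|_*\Big(\sum_t|c_t|^2\Big)^{1/2}, \tag{A.1}$$
$$\|Q-\mathbb EQ\|_q\le C\|\xi\|_*\|\zeta\|_*\Big(\sum_{s,t}|c_{s,t}|^2\Big)^{1/2}. \tag{A.2}$$

*Proof.* For (A.1), write $\xi_t=\sum_{k\ge0}P_{t-k}\xi_t$ and apply Burkholder–Doob for each $k$. For (A.2), note that
$$Q-Q_{\{j\}}=\sum_s(\xi_s-\xi_{s,\{j\}})\sum_tc_{s,t}\zeta_t+\sum_t(\zeta_t-\zeta_{t,\{j\}})\sum_sc_{s,t}\xi_{s,\{j\}} .$$
By Hölder's inequality and (A.1),
$$\|P_jQ\|_q\le C\|\zeta\|_*\sum_s\delta_\xi(s-j)\|c_{s,\cdot}\|_{\ell^2}+C\|\xi\|_*\sum_t\delta_\zeta(t-j)\|c_{\cdot,t}\|_{\ell^2}.$$
Young's inequality $\|y*z\|_{\ell^2}\le\|y\|_{\ell^1}\|z\|_{\ell^2}$ bounds the $\ell^2$-norm in $j$ by the right side of (A.2). Now apply Burkholder–Doob to $Q-\mathbb EQ=\sum_jP_jQ$. ∎

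For families $\xi^{(u)},\zeta^{(u)}$ and coefficients $c=(c_{i,r})$, put $|c|^2=M^{-1}\sum_{i,r}|c_{i,r}|^2$. Let $Q_T=Q_T(c;\xi,\zeta)$ be the linear interpolation of
$$Q_T(k/N)=\frac1{\sqrt{MN}}\sum_{i=1}^M\sum_{s,t=1}^kc_{i,s-t}\Big(\xi^{(u_i)}_{t_i+s}\zeta^{(u_i)}_{t_i+t}-\mathbb E\,\xi^{(u_i)}_{t_i+s}\zeta^{(u_i)}_{t_i+t}\Big).$$

**Lemma A.2.** *For every closed interval $J\subset I$,*
$$\Big\|\sup_{\eta,\eta'\in J}|Q_T(\eta)-Q_T(\eta')|\Big\|_q\le C|J|^{1/2}\,|c|\,\|\xi\|_*\|\zeta\|_* .$$

*Proof.* Normalize $|c|\|\xi\|_*\|\zeta\|_*=1$. The blocks are disjoint, so each increment is a quadratic form in two nonstationary sequences. Between $k/N$ and $k'/N$, each $c_{i,r}$ occurs at most $|k-k'|$ times. Thus (A.2) gives
$$\|Q_T(\eta)-Q_T(\eta')\|_q\le C|\eta-\eta'|^{1/2}$$
at grid points, and hence everywhere by interpolation. The largest of the $2^j$ dyadic increments of level $j$ in $J$ has $q$-norm at most $C2^{j/q}(2^{-j}|J|)^{1/2}$. These bounds are summable in $j$ because $q>2$. ∎

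We record two further facts. First, let $\xi,\zeta$ be jointly stationary, and put
$$\gamma_{\xi\zeta}(r)=\mathbb E\xi_r\zeta_0,\qquad f_{\xi\zeta}(\omega)=\frac1{2\pi}\sum_r\gamma_{\xi\zeta}(r)e^{-\mathrm i\omega r}.$$
Orthogonality of the $P_j$ gives $|\gamma_{\xi\zeta}(r)|\le\sum_j\delta_\xi(j+r)\delta_\zeta(j)$. The trace norm is at most the sum of the moduli of the matrix entries. Therefore
$$|f_{\xi\zeta}|\le\|\xi\|_*\|\zeta\|_*,\qquad \sum_r(1+|r|)^\iota\sup_u\|\mathcal C_r^{(u)}\|_{S_1}<\infty. \tag{A.3}$$

Second, let $\xi_t^{[m]}=\mathbb E[\xi_t\mid\epsilon_{t-m},\dots,\epsilon_t]$. The difference $\xi_t^{[j]}-\xi_t^{[j-1]}$ is a conditional expectation of $\xi_t-\xi_{t,\{t-j\}}$. Hence $\|\xi_t-\xi_t^{[m]}\|_p\le\sum_{j>m}\delta_\xi(j)$. The dependence measure of $\xi-\xi^{[m]}$ is at most twice this bound at lags $k\le m$, and it equals $\delta_\xi(k)$ for $k>m$. Consequently
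$$\sum_\ell\|\xi_\ell-\xi_\ell^{[m]}\|_*\le(2m+3)\sum_\ell\sum_{j>m}\delta_{\xi_\ell}(j)\le C/m. \tag{A.4}$$

## Appendix B. Proof of Theorem 3.1

Let $\tilde S_{i,\omega}$ be (3.1) with $X_{t,T}$ replaced by $X_t^{(u_i)}$, and put $\Delta_{i,\omega}=\tilde S_{i,\omega}-\mathbb E\tilde S_{i,\omega}$. Define $\Delta_{i,\omega}^{\xi\zeta}$ in the same way, with the products $\xi^{(u_i)}_{t_i+s}\zeta^{(u_i)}_{t_i+t}$ in place of the tensors. Then
$$\Delta_{i,\omega}=\sum_{k,\ell}\Delta_{i,\omega}^{\xi_k\bar\xi_\ell}\,e_k\otimes e_\ell,\qquad |||\Delta_{i,\omega}|||_q\le CK^{-1/2}. \tag{B.1}$$
The bound follows from Lemma A.2 for a single block, since $\sum_\ell\|\xi_\ell\|_*<\infty$.

### B.1. The linear term

Write $\|g\|_{C^1}=\sup_u\|g(u)\|+\sup_u\|g'(u)\|$.

**Proposition B.1.** *If $\int\|\Lambda_{\cdot,\omega}\|_{C^1}\,\mu(d\omega)<\infty$, then*
$$Z_T:=\rho_TM^{-1/2}\sum_{i=1}^M\int\Lambda_{u_i,\omega}\Delta_{i,\omega}\,\mu(d\omega)$$
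*converges weakly in $C(I,V)$ to a Brownian motion satisfying (3.6).*

*Proof.* **Step 1: a uniform bound.** Let $\mathcal K=L^1(\mu;C^1([0,1],V))$. For $g\in\mathcal K$, define
$$Z_T(g;\xi,\zeta)=\rho_TM^{-1/2}\sum_i\int g(u_i,\omega)\Delta_{i,\omega}^{\xi\zeta}\,\mu(d\omega).$$
Summation by parts, with $g(u_0,\omega):=0$, gives
$$Z_T(g;\xi,\zeta)=\int\sum_{j=1}^M\big(g(u_j,\omega)-g(u_{j-1},\omega)\big)\,Q_T\big((1_{\{i\ge j\}}c_r^\omega)_{i,r};\xi,\zeta\big)\,\mu(d\omega),$$
where
$$c_r^\omega=(2\pi)^{-1}(b_f/\kappa_f)^{1/2}w(b_fr)e^{-\mathrm i\omega r},\qquad\|c^\omega\|_{\ell^2}\le C.$$
Lemma A.2 and the triangle inequality yield
$$|||Z_T(g;\xi,\zeta)|||_q\le C\|g\|_{\mathcal K}\|\xi\|_*\|\zeta\|_* . \tag{B.2}$$

**Step 2: reduction to scalar $m$-dependent terms.** By (B.1),
$$Z_T=\sum_{k,\ell}Z_T(g_{k\ell};\xi_k,\bar\xi_\ell),\qquad g_{k\ell}(u,\omega)=\Lambda_{u,\omega}(e_k\otimes e_\ell).$$
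The norms $\|g_{k\ell}\|_{\mathcal K}$ are bounded. By (B.2), the series converges in $|||\cdot|||_q$, uniformly in $T$.

Finite sums of kernels $v\,\psi(u)\chi(\omega)$, with $v\in V$, $\psi\in C^1[0,1]$ and $\chi$ bounded, are dense in $\mathcal K$. To see this, first take simple functions of $\omega$. Then approximate the $u$-derivative by piecewise linear functions and integrate.

Call $Z_T(\psi\chi;\xi,\zeta)$ *elementary* if $\xi,\zeta$ are among the sequences $\xi_\ell^{[m]}$ and their conjugates. Truncate the series, approximate the remaining kernels, and apply (A.4). Trilinearity and (B.2) give, for each $\varepsilon>0$, a process $Z_T^\varepsilon$ with
$$\limsup_T|||Z_T-Z_T^\varepsilon|||_q\le\varepsilon^2. \tag{B.3}$$
It is a finite linear combination of elementary terms with coefficients in $V$. Neither the combination nor $m$ depends on $T$.

**Step 3: covariances of elementary terms.** An elementary term equals $Q_T((\psi(u_i)c_r)_{i,r};\xi,\zeta)$, where $c=\int\chi(\omega)c^\omega\mu(d\omega)$. The sequence $c$ is bounded in $\ell^2$ and supported in $|r|\le B$. Since $\overline{\Delta^{\xi\zeta}}=\Delta^{\bar\zeta\bar\xi}$, conjugates of elementary terms are elementary. It therefore suffices to compute $\mathbb E[Q_T(\eta)Q'_T(\eta')]$ for two such terms.

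For large $T$, different blocks are independent by (3.2). Within a block, the bilinear covariance of $\xi_{d+r}\zeta_d$ and $\xi'_{r'}\zeta'_0$ is
$$\gamma_{\xi\xi'}(d+r-r')\gamma_{\zeta\zeta'}(d)+\gamma_{\xi\zeta'}(d+r)\gamma_{\zeta\xi'}(d-r')+\operatorname{cum}(\xi_{d+r},\zeta_d,\xi'_{r'},\zeta'_0).$$
By $m$-dependence, each $r$ occurs in $O(1)$ nonzero triples $(r,r',d)$, and so does each $r'$. All these triples have $|d|=O(B)$. In the covariance of the sums up to $k$ and $k'$, each triple occurs $\min(k,k')+O(B)$ times.

By Cauchy–Schwarz, the error in these counts contributes $O(B/N)=o(1)$. All moments involved are continuous in $u$ by (2.1). Summing over $d$ and over the blocks therefore gives
$$\mathbb E[Q_T(\eta)Q_T'(\eta')]=\min(\eta,\eta')\int_0^1\psi(u)\psi'(u)\,\Gamma_u(c,c')\,du+o(1). \tag{B.4}$$
Here primes mark the data of the second term, and
$$\Gamma_u(c,c')=\sum_{r,r'}c_rc'_{r'}\Big[(\gamma_{\xi\xi'}*\gamma_{\zeta'\zeta})(r-r')+(\gamma_{\xi\zeta'}*\gamma_{\xi'\zeta})(r+r')+\varkappa(r,r')\Big],$$
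where $\varkappa$ is the cumulant summed over $d$. The two convolutions and $\varkappa$ have fixed finite supports. Hence the forms $\Gamma_u$ are uniformly bounded on $\ell^2$.

For fixed $j$ and $\vartheta$,
$$b_f\sum_rw(b_fr)w(b_f(r+j))e^{-\mathrm i\vartheta r}\to\kappa_f1_{\{\vartheta\in2\pi\mathbb Z\}} .$$
Indeed, Riemann integrability gives $b_f\sum_r|w(b_f(r+1))-w(b_fr)|\to0$, so we may take $j=0$. For $\vartheta\in2\pi\mathbb Z$ we then have a Riemann sum. Otherwise, multiply by $1-e^{-\mathrm i\vartheta}$ and sum by parts.

Apply this to $\Gamma_u(c^\omega,c^{\omega'})$, with $\vartheta=\omega+\omega'$ in the first term and $\vartheta=\omega'-\omega$ in the second. The cumulant term is $O(b_f)$. For $\omega,\omega'\in[0,\pi]$ we obtain
$$\Gamma_u(c^\omega,c^{\omega'})\to1_{\{\omega=\omega'\}}H_{u,\omega},\qquad H_{u,\omega}=f_{\xi\zeta'}f_{\xi'\zeta}+1_{\{0,\pi\}}(\omega)f_{\xi\xi'}f_{\zeta'\zeta},$$
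where the cross-spectra are evaluated at $(u,\omega)$. Integrate against $\mu\otimes\mu$ and use bounded convergence. For $g=\psi\chi$ and $g'=\psi'\chi'$, this gives
$$\mathbb E\big[Z_T(g;\xi,\zeta)(\eta)\,Z_T(g';\xi',\zeta')(\eta')\big]\to\min(\eta,\eta')\sum_\omega\mu(\{\omega\})^2\int_0^1(gg')(u,\omega)H_{u,\omega}\,du. \tag{B.5}$$

**Step 4: convergence.** Take a real-linear combination of finitely many elementary terms at finitely many times. It is a sum of $M$ independent centred variables, one for each block. By Lemma A.2, each has $q$-norm $O(M^{-1/2})$. Their $q$th moments thus sum to $O(M^{1-q/2})\to0$, and the variance of their sum converges by Step 3. Lyapunov's theorem gives Gaussian finite-dimensional limits.

Lemma A.2 also gives $\mathbb E|Q_T(\eta)-Q_T(\eta')|^q\le C|\eta-\eta'|^{q/2}$ with $q/2>1$. This is Kolmogorov's tightness criterion. Hence $Z_T^\varepsilon$ converges weakly to a Brownian motion $\mathbb W^\varepsilon$ in a finite-dimensional subspace of $V$.

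By (B.3) and Markov's inequality, the Prokhorov distance between the laws of $Z_T$ and $\mathbb W^\varepsilon$ has limit superior at most $\varepsilon$. The Prokhorov metric is complete on the laws on $C(I,V)$. So $Z_T$ converges weakly to some $\mathbb W$, and $\mathbb W^\varepsilon\Rightarrow\mathbb W$ as $\varepsilon\to0$. As a weak limit of centred Brownian motions, $\mathbb W$ is a centred Brownian motion.

**Step 5: the variance.** The variables $L(Z_T(1))$ are bounded in $q$th mean, so their variances converge to $\operatorname{Var}L(\mathbb W(1))$. Since $\Delta_{i,\omega}$ is self-adjoint,
$$L(Z_T)=\sum_{k,\ell}Z_T(\langle Ae_k,e_\ell\rangle;\xi_k,\bar\xi_\ell).$$
By (B.2), (A.3) and (A.4), formula (B.5) extends to these terms and may be summed over all four indices. We have $f_{\xi_k\bar\xi_\ell}=\langle\mathcal Fe_\ell,e_k\rangle$, so the first term of $H$ sums to $\operatorname{Tr}(A\mathcal FA\mathcal F)$. Since $\bar\xi_\ell=\langle X,\bar e_\ell\rangle$, the second sums to
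$$\sum_{k,\ell,k',\ell'}\langle Ae_k,e_\ell\rangle\langle Ae_{k'},e_{\ell'}\rangle\langle\mathcal F\bar e_{k'},e_k\rangle\langle\mathcal Fe_\ell,\bar e_{\ell'}\rangle=\operatorname{Tr}(A\mathcal F\bar A\mathcal F).$$
This proves (3.6). ∎

### B.2. The case $\phi(z)=z$

**Lemma B.1.** *Let $E_{i,\omega}(\eta)=\eta\hat{\mathcal F}_{u_i,\omega}(\eta)-\eta\mathcal F_{u_i,\omega}$. Then*
$$|||S_{i,\omega}-\tilde S_{i,\omega}|||_q\le C\frac{N}{Tb_f^{1/2}},\qquad |||E_{i,\omega}-\tau\Delta_{i,\omega}|||_q\le C\lambda_T .$$

*Proof.* Write $X_{t_i+s,T}=Y_s+D_s$ with $Y_s=X_{t_i+s}^{(u_i)}$. By (2.1), $\|D_s\|_p\le CN/T$. Put $w_r=w(b_fr)e^{-\mathrm i\omega r}$. Applying (A.1) to each coordinate of $Y$ gives
$$\Big\|\max_k\Big\|\sum_{s,t\le k}w_{s-t}D_s\otimes Y_t\Big\|_{S_1}\Big\|_q\le\sum_{s\le N}\|D_s\|_p\,\Big\|\max_k\Big\|\sum_{t\le k}\bar w_{s-t}Y_t\Big\|\Big\|_p\le C\frac{N^2B^{1/2}}T .$$
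The sum with $Y_s\otimes D_t$ is the adjoint of this one. The sum with $D_s\otimes D_t$ is bounded termwise by $CNB(N/T)^2$. Divide by $N$ and use $B^{1/2}N/T\to0$ to obtain the first claim.

Next,
$$\mathbb E\tilde S_{i,\omega}(k/N)-\frac kN\mathcal F_{u_i,\omega}=\frac1{2\pi N}\sum_r\big[w(b_fr)(k-|r|)_+-k\big]e^{-\mathrm i\omega r}\mathcal C_r^{(u_i)}.$$
The bracket has modulus at most $C(N|b_fr|^\iota+|r|)$. By (A.3), the trace norm of this expression is $O(b_f^\iota+N^{-1})$, and interpolation preserves the bound. The second claim now follows from
$$E-\tau\Delta=\tau(S-\tilde S)+\tau(\mathbb E\tilde S-\eta\mathcal F)+(\tau-1)\eta\mathcal F.\qquad∎$$

On $[0,1]$, Taylor's formula gives $\sup\|g'\|\le2\sup\|g\|+\sup\|g''\|$. So Proposition B.1 applies to $\Lambda=\Upsilon$. For the same reason, the second $u$-derivative of $\Upsilon_{u,\omega}(\eta\mathcal F_{u,\omega})$ has a $\mu$-integrable bound, uniform in $u$ and $\eta$. The midpoint rule therefore replaces the integral over $u$ in $\theta$ by an average over the $u_i$, with error $O(M^{-2})$.

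Together with Lemma B.1, this gives, uniformly in $\eta$ and with $h=1$,
$$\hat\theta_T(\eta)-\theta(\eta)=\eta^{x-1}h(\eta)\tau(\eta)\,\frac1M\sum_i\int\Lambda_{u_i,\omega}\Delta_{i,\omega}(\eta)\,\mu(d\omega)+O_P(\lambda_T). \tag{B.6}$$
Multiply by $\rho_TM^{1/2}$. The remainder vanishes by (3.2). The factor $\tau$ is bounded and tends to 1 uniformly on every $[\varepsilon,1]$. Since $Z_T$ is tight in $C(I,V)$ and $Z_T(0)=0$, we have $\sup_\eta\|(\tau-1)Z_T\|=o_P(1)$. Proposition B.1 now gives (3.5). ∎

### B.3. A general function $\phi$

The identity $\phi'(cz)=h(c)\phi'(z)$ for $c\in[0,1]$ presupposes a domain that is star-shaped about 0. The statistic itself also requires 0 to lie in the domain, since $\eta\hat{\mathcal F}(\eta)=0$ for $\eta<1/N$.

Compare Taylor coefficients at 0. Whenever the $j$th coefficient of $\phi'$ is nonzero, $h(c)=c^j$. So at most one coefficient is nonzero. Apart from constant $\phi$, for which only the midpoint error remains, we conclude that
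$$\phi(z)=\beta_0+\beta z^n,\qquad h(\eta)=\eta^{n-1},\qquad \phi'_F(Y)=\beta\sum_{j=0}^{n-1}F^jYF^{n-1-j}$$
for some integer $n\ge1$.

By the product rule, $\Lambda$ satisfies the hypothesis of Proposition B.1, and the midpoint error is still $O(M^{-2})$. Multiplying out the $n$th power shows that, for $\|E\|_{S_1}\le R$,
$$\big\|\phi(\eta\mathcal F+E)-\phi(\eta\mathcal F)-h(\eta)\phi'_{\mathcal F}(E)\big\|_{S_1}\le C_R\|E\|_{S_1}^2 .$$
By (3.4), all $E_{i,\omega}(\eta)$ have norm at most $R$, outside an event whose probability is arbitrarily small for large $R$. By (B.1) and Lemma B.1,
$$\mathbb E\sup_\eta\|E_{i,\omega}(\eta)\|_{S_1}^2\le C(K^{-1}+\lambda_T^2).$$
Thus (B.6) holds with remainder $O_P(\lambda_T+K^{-1})$. This is negligible by (3.2), and the proof ends as before. ∎

## Appendix C. Proof of Proposition 3.1

We use two classical inequalities.

- **Bernstein.** A trigonometric polynomial $P$ of degree $B$ satisfies $\sup\|P'\|\le B\sup\|P\|$. The vector-valued form follows by applying linear functionals.
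- **Rosenthal.** Independent centred real variables satisfy $\mathbb E|\sum Y_j|^{2q}\le C\big[(\sum\mathbb EY_j^2)^q+\sum\mathbb E|Y_j|^{2q}\big]$.

By Bernstein's inequality, $\sup_\omega\|S_{i,\omega}(\eta)\|_{S_1}$ is at most twice the maximum over a grid of mesh $1/B$ in $[-\pi,\pi]$. It therefore suffices to show that $\sup_\eta\|S_{i,\omega}(\eta)\|_{S_1}$ exceeds some fixed constant with probability $o(1/(MB))$, uniformly in $i$ and $\omega$.

Let $\Delta^{[B]}$ be built from the coordinates $\xi_\ell^{[B]}$, and write
$$S=\mathbb E\tilde S+(S-\tilde S)+(\Delta-\Delta^{[B]})+\Delta^{[B]}.$$
The first term is bounded by (A.3).

By Lemma B.1, the second term exceeds 1 with probability at most $Cy^q$, where $y=N/(Tb_f^{1/2})\to0$. If $\kappa\le1/2$, then $MBy^q\le CMKy^2\to0$ by (3.2). If $\kappa>1/2$, then $\alpha<2/(4-\kappa)$ gives $y\le C/K$, so $MBy^q\le CMNK^{-q}\to0$.

By Lemma A.2 and (A.4), $|||\Delta-\Delta^{[B]}|||_q\le CK^{-1/2}B^{-1}$. The third term thus exceeds 1 with probability at most $C/(KB^2)=o(1/(MB))$.

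For the last term, cut $I$ at the multiples of $B/N$ into $O(K)$ intervals. Let $U_j$ be the oscillation of $\Delta^{[B]}$ in trace norm on the $j$th interval. Then $\sup_\eta\|\Delta^{[B]}\|_{S_1}\le\sum_jU_j$, and Lemma A.2 gives $\|U_j\|_q\le C/K$. Hence
$$\sum_j\mathbb EU_j\le C,\qquad \mathbb P\big(\max_jU_j>1\big)\le CK^{1-q}.$$
The variable $U_j$ depends only on $\epsilon_{t_i+s}$ with $(j-3)B<s\le jB$. So the $U_j$ are independent within each residue class modulo 3. Rosenthal's inequality, applied in each class to $U_j'=\min(U_j,1)$, gives
$$\mathbb E\Big|\sum_j(U_j'-\mathbb EU_j')\Big|^{2q}\le C(K^{-q}+K^{1-q}).$$
Therefore $\sum_jU_j$ exceeds a fixed constant with probability at most $CK^{1-q}$. Finally, $MBK^{1-q}\le MNK^{-q}\to0$. ∎

## Appendix D. Proofs of Theorem 3.2 and Corollary 4.1

*Proof of Theorem 3.2.* The remainders in Sections B.2 and B.3 are $o_P((MN)^{-1/2})$ by assumption. It remains to repeat Steps 1–4 of Proposition B.1 with $N^{1/2}$ in place of $\rho_T$. Take
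$$\mathcal K=L^2([a,b];C([0,1],V))\ \text{ in case (i)},\qquad \mathcal K=C^1([a,b];C^1([0,1],V))\ \text{ in case (ii)}.$$
For a scalar kernel $g$, we now have $Z_T(g;\xi,\zeta)=Q_T(c;\xi,\zeta)$ with
$$c_{i,r}=\frac{w(b_fr)}{2\pi}\int_a^bg(u_i,\omega)e^{-\mathrm i\omega r}d\omega .$$
Bessel's inequality gives $|c|\le C\sup_u\|g(u,\cdot)\|_{L^2}$.

In case (i), this proves (B.2) coordinatewise. In case (ii), write
$$g(u,\omega)=g(u,a)+\int_a^b1_{\{\vartheta\le\omega\}}\partial_\vartheta g(u,\vartheta)\,d\vartheta$$
and sum by parts in $u$. This reduces (B.2) to the scalar kernels $1_{\{u\ge u_j\}}1_{\{\omega\ge\vartheta\}}$, for which $|c|\le C$.

In both cases the $g_{k\ell}$ are bounded in $\mathcal K$, and finite sums of product kernels are dense. So Step 2 applies.

The derivation of (B.4) used only that $c$ and $c'$ are bounded in $\ell^2$ and supported in $|r|\le B$. For an elementary term, $c$ now converges in $\ell^2$ to the Fourier coefficients of $\chi1_{[a,b]}$, by dominated convergence. The forms $\Gamma_u$ are uniformly bounded, so (B.4) converges to a constant times $\min(\eta,\eta')$. Step 4 applies without change. ∎

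*Proof of Corollary 4.1.* Let $r_T$ be the rate in the theorem used. The delta method gives $r_T\hat{\mathcal D}\Rightarrow\sigma g\mathbb B$. The assumptions on $f$ give
$$\mathbf V(\Psi(\hat\theta_T))=\mathbf V(\hat{\mathcal D}),\qquad \mathbf V(\sigma g\mathbb B)=\sigma\mathbf V(g\mathbb B)\sigma^\top .$$
Both $r_T$ and $\sigma$ cancel in the quadratic form. The continuous mapping theorem completes the proof. ∎
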